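\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\gp}[1]{\langle#1\rangle}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nil}{\mathfrak n}
\newcommand{\supp}{\operatorname{supp}}

\title{Unitary units in arbitrary group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a commutative ring, $G$ a group, $V$ the group of units of augmentation $1$ in $KG$, and $V_*$ its unitary subgroup for the involution extending $g\mapsto g^{-1}$. Bovdi and Kov\'acs decided when $V_*$ is normal in $V$ for a field of characteristic $p$ and a locally finite $p$-group. Our first theorem drops all hypotheses on $K$ and $G$. It gives an explicit list whenever $G$ is a torsion group or $KG$ has a nonzero nilpotent element, and so covers every modular group algebra. In the remaining case it leaves one condition on units. That condition is automatic if $G$ modulo its torsion is a unique product group; for $K=\Z$ and torsion-free $G$ it says that all units are trivial.

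Our second theorem lists, again with no restriction on $K$ or $G$, the group rings whose bicyclic units are all unitary.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a commutative ring with $1\ne0$ and $G$ is a group. We write $a\mapsto a^*$ for the $K$-linear involution of $KG$ which inverts the elements of $G$, and call $a$ \emph{symmetric} if $a^*=a$. The units of augmentation $1$ form a group $V(KG)$. Those among them with $x^*=x^{-1}$ are \emph{unitary}, and they make up the subgroup $V_*(KG)$.

Bovdi and Kov\'acs \cite{BK} asked when $V_*(KG)$ is normal in $V(KG)$, and gave the following answer for a field $K$ of characteristic $p$ and a nonabelian locally finite $p$-group $G$ \cite[Theorem 1.1]{BK}. Normality holds exactly when $p=2$ and $G=E\times H$, with $E$ elementary abelian and $H$ generalized dihedral, or extraspecial, or the central product of an extraspecial group with a cyclic group of order $4$. (A \emph{generalized dihedral} group is the split extension of an abelian group by an element of order $2$ inverting it.) The integral case, with an orientation homomorphism allowed, was studied by A.\,A. Bovdi and Sehgal \cite{BSe} and by Li \cite{Li}. Kaur and Khan \cite{KK} proved normality for dihedral groups of order $2p^m$, $p$ an odd prime, over finite fields of characteristic $2$.

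Here we take up the question for all $K$ and $G$. Let $T$ be the set of elements of finite order in $G$, and put $a^g=g^{-1}ag$. A ring is \emph{reduced} if it has no nonzero nilpotent element.

\begin{theorem}\label{main}
Let $K$ be a commutative ring and $G$ a nonabelian group. Then $V_*(KG)$ is normal in $V(KG)$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $G$ is a hamiltonian $2$-group;
\item[(ii)] $K$ has characteristic $2$, and either $G$ is generalized dihedral or the squares in $G$ generate a subgroup of order $2$;
\item[(iii)] $G=B\rtimes\gp g$, where $B$ is an elementary abelian $3$-group inverted by $g$, and either $|g|=4$ and $\lambda^2=\lambda$ for all $\lambda\in K$, or $|g|=2$ and $2\lambda^2=2\lambda$ for all $\lambda\in K$;
\item[(iv)] $|G'|=2$, $T$ is a proper subgroup $G'\times O$ where $O$ has no element of order $2$, $KO$ is reduced, and all idempotents of $KT$ are symmetric;
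\item[(v)] $T$ is a proper subgroup, $t^g\in\{t,t^{-1}\}$ for all $t\in T$ and $g\in G$, $KG$ is reduced, all idempotents of $KT$ are symmetric, and
\begin{equation*}\tag{U}
xx^*\in KT\quad\text{for every unit $x$ of $KG$.}
\end{equation*}
\end{itemize}
If $G/T$ is a unique product group, then in {\rm(v)} one may delete {\rm(U)} and replace `$KG$ is reduced' by `$aa^g\ne0$ for all nonzero $a\in KT$ and all $g\in G$'.
\end{theorem}

Recall that in a \emph{unique product group}, for any nonempty finite subsets $X$ and $Y$, some element has exactly one expression $xy$ with $x\in X$, $y\in Y$. Torsion-free abelian groups, and all right orderable groups, have this property.

The proof of the theorem occupies Sections 2--4. The argument of \cite{BK} uses the fact that $KG$ is local to show that $xx^*=x^*x$ for every $x\in KG$, and then appeals to the classification of such group rings in \cite{BGS} (see also \cite{BSi}). That route leads only to (i) and (ii). The identity $xx^*=x^*x$ fails in the two smallest new examples, which come from (iii): the group algebra over $\F_2$ of the dicyclic group of order $12$, and $(\Z/4\Z)S_3$.

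For modular group algebras the theorem reads as follows.

\begin{corollary}\label{modular}
Let $K$ be a field of characteristic $p>0$ and $G$ any nonabelian group with an element of order $p$. Then $V_*(KG)$ is normal in $V(KG)$ if and only if $p=2$ and one of the following holds:
\begin{itemize}
\item[(a)] $G$ is generalized dihedral, or its squares generate a subgroup of order $2$;
\item[(b)] $K=\F_2$ and $G=B\rtimes\gp g$, where $g$ has order $4$ and inverts the elementary abelian $3$-group $B$;
\item[(c)] $|G'|=2$, $T$ is a proper subgroup $G'\times O$ where $O$ has no element of order $2$, and whenever $O$ has an element of order $n$, a primitive $n$th root of unity is conjugate over $K$ to its inverse.
\end{itemize}
\end{corollary}

Thus the theorem of Bovdi and Kov\'acs holds for all $p$-groups, locally finite or not. Beyond $p$-groups the answer depends on the field and not just on its characteristic. For $K=\F_q$, the last condition in (c) asks that $-1$ be a power of $q$ modulo $n$.

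There is one respect in which Theorem \ref{main} falls short of an explicit list: we cannot decide (U) when $G/T$ is not a unique product group. For torsion-free $G$, condition (U) says that $V(KG)=V_*(KG)$. Since $V_*(\Z G)=G$, deciding it in general would include finding all torsion-free groups whose integral group rings have only trivial units. We return to this at the end of Section 4.

\smallskip

Our second result concerns the \emph{bicyclic units} of Ritter and Sehgal \cite{RS},
\[
u_{g,h}=1+(g-1)h\overline g\qquad(g\in T,\ h\in G),
\]
where $\overline g$ is the sum of the elements of $\gp g$. Bovdi and Kov\'acs also asked when all of these are unitary, and answered this for $p$-groups in characteristic $p$. By a \emph{$2$-element} we mean an element whose order is a power of $2$, possibly $1$.

\begin{theorem}\label{bicyclic}
Let $K$ be a commutative ring and $G$ a group. All bicyclic units of $KG$ are unitary if and only if either every finite subgroup of $G$ is normal, or $K$ has characteristic $2$ and one of the following holds:
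\begin{itemize}
\item[(i)] $G$ has an abelian subgroup $A$ of index $2$ which is inverted by the elements outside it;
\item[(ii)] $G$ has a subgroup $A$ of index $2$ and a cyclic $2$-subgroup $N$ of order at least $4$, such that $\gp{g^2}=N$ for all $g\in G\setminus A$ and every $2$-element of $A$ is central in $G$;
\item[(iii)] $G$ is the direct product of an elementary abelian $2$-group with one of the groups listed below.
\end{itemize}
\end{theorem}

The groups meant in (iii) are those found in \cite{BK}: the extraspecial $2$-groups and their central products with $C_4$; the groups $Q_8\times C_4$ and $Q_8\times Q_8$; the central product of $\gp{x,y\mid x^4=y^4=1,\ x^2=[y,x]}$ with $Q_8$, amalgamating $\gp{x^2y^2}$; and
\begin{align*}
\langle x,y,u\mid{}& x^4=y^4=1,\ x^2=[y,x],\ y^2=u^2=[u,x],\ x^2y^2=[u,y]\rangle,\\
\langle x,y,u,v\mid{}& x^4=y^4=[v,u]=1,\ x^2=v^2=[y,x]=[v,y],\\
& y^2=u^2=[u,x],\ x^2y^2=[u,y]=[v,x]\rangle.
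\end{align*}
Theorem 1.2 of \cite{BK} states that, for a nonabelian $2$-group in characteristic $2$, all bicyclic units are unitary exactly when (i) or (iii) holds. We use that result and do not reprove it. The family (ii), which contains $C_3\rtimes C_8$ and $\Z\rtimes C_8$ with inverting action, is new.

Extending a term of \cite{BK}, call $G$ \emph{good} if, for all $g\in T$ and $h\in G$, the subgroup $\gp{g^2}$ is normal in $G$ and contains at least one of $[g,h]$, $h^2$ and $(hg)^2$. If $h$ normalizes $\gp g$, then $u_{g,h}=1$ and $[g,h]\in\gp{g^2}$. If it does not, then by \cite[Lemma 1.3]{BK} the unit $u_{g,h}$ is unitary exactly when $K$ has characteristic $2$, $h$ normalizes $\gp{g^2}$, and $h^2$ or $(hg)^2$ lies in $\gp{g^2}$. Hence, \emph{if $G$ has a non-normal finite subgroup, all bicyclic units of $KG$ are unitary if and only if $K$ has characteristic $2$ and $G$ is good.}

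Both theorems therefore rest on the following piece of group theory. Its proof, in Section 5, is independent of Sections 2--4.

\begin{lemma}\label{good}
Let $G$ be a good group which is not a $2$-group and has a non-normal finite subgroup. Then $G$ has a subgroup $A$ of index $2$ and a central cyclic $2$-subgroup $N$ such that $\gp{g^2}=N$ and $a^g\in a^{-1}N$ for all $g\in G\setminus A$ and $a\in A$. If $|N|\le2$, then $A$ is abelian and is inverted by every such $g$. If $|N|\ge4$, then every $2$-element of $A$ is central in $G$.
\end{lemma}

\section{Central norms}

In this section we collect some tools and prove that the conditions of Theorem \ref{main} are sufficient. Put $\tau(r)=r+r^*$ for $r\in KG$. Say that $KG$ \emph{has central norms} if $xx^*$ is central for every unit $x$. The starting point is taken from \cite[Corollary 2.2]{BK}, where it is traced to \cite{BSe}.

\begin{lemma}
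$V_*(KG)$ is normal in $V(KG)$ if and only if $KG$ has central norms.
\end{lemma}

\begin{proof}
For unitary $y$, the conjugate $x^{-1}yx$ is unitary exactly when $y$ commutes with $xx^*$. Now use that $G\le V_*(KG)$ and that every unit is a scalar multiple of an element of $V(KG)$.
\end{proof}

\begin{lemma}\label{basic}
Suppose that $KG$ has central norms.
\begin{itemize}
\item[(a)] If $K$ has characteristic $n>0$ and $p$ is a prime divisor of $n$, then $\F_pG$ has central norms.
\item[(b)] If $a\in KG$ is nilpotent, then $aa^*=a^*a$ and $a+a^*+aa^*$ is central.
\end{itemize}
\end{lemma}

\begin{proof}
The subring $(\Z/n\Z)G$ has central norms. The map from it onto $\F_pG$ is a projection onto a direct factor followed by a map with nilpotent kernel, so it is surjective on units. This gives (a). For (b), put $x=1+a$ and note that $x^*x=x^{-1}(xx^*)x=xx^*$.
\end{proof}

The next lemma combines standard arguments: the representation of a reduced ring by domains \cite[\S12]{Lam}, Krempa's notion of a rigid automorphism \cite{Kr}, and the usual determination of units over a unique product group.

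\begin{lemma}\label{up}
Let $H$ be a group whose elements of finite order form a subgroup $T$, with $H/T$ a unique product group. Let $\nil$ be an ideal of $KT$ invariant under $H$ and under $*$. Put $R=KT/\nil$ and $S=KH/\nil KH$, and suppose that $aa^g\ne0$ whenever $0\ne a\in R$ and $g\in H$.
\begin{itemize}
\item[(a)] $S$ is a subdirect product of domains $S/PS$, where the $P$ are proper $H$-invariant ideals of $R$.
\item[(b)] If all idempotents of $R$ are symmetric, then $xx^*\in R$ for every unit $x$ of $S$, and every symmetric unit of $S$ lies in $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Taking $g=1$ shows that $R$ is reduced. So $ab=0$ implies $ba=0$ and $aRb=0$; in particular, a zero product stays zero when further factors are inserted. Moreover
\begin{equation}\label{rigid}
ab=0\quad\text{implies}\quad ab^g=0\qquad(g\in H),
\end{equation}
because $(ab^g)(ab^g)^g=a(ba)^gb^{g^2}=0$.

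Given $0\ne a\in R$, choose a multiplicatively closed set $M$ containing $1$ and $a$, maximal subject to $0\notin M$, and put $P=R\setminus M$. If $b\in P$, some product of elements of $M$ and copies of $b$ vanishes. Inserting factors, we find $m\in M$ with $mb$ nilpotent, hence zero. Thus $P=\{b\mid mb=0\text{ for some }m\in M\}$. It follows that $P$ is an ideal, $H$-invariant by \eqref{rigid}, and that $R/P$ is a domain. These ideals $P$ have zero intersection, and so do the ideals $PS$.

Each $S/PS$ is a crossed product of $H/T$ over the domain $R/P$, so the unique product property makes it a domain. This proves (a). By \cite{St}, in a unique product group there are even two unique products in $XY$ unless $|X|=|Y|=1$. Hence each unit of $S/PS$ is supported on a single coset of $T$.

Write a unit of $S$ as $x=\sum a_ig_i$ and its inverse as $\sum g_i^{-1}b_i$, with $a_i,b_i\in R$ and the $g_i$ in distinct cosets of $T$. For each $P$ there is exactly one $i$ with $a_i\notin P$, and for that $i$ we have $a_ib_i\equiv1\bmod P$. Therefore the $e_i=a_ib_i$ are orthogonal central idempotents of $R$ with sum $1$, and $e_ix=a_ig_i$. Applying \eqref{rigid} to $e_i(1-e_i)=(1-e_i)e_i=0$ shows that $e_i$ is central in $S$. If the $e_i$ are symmetric, we get $xx^*=\sum a_ia_i^*\in R$. If in addition $x=x^*$, then each $a_ig_i$ is symmetric. So $a_i=0$ unless $Tg_i=Tg_i^{-1}$, that is, unless $g_i\in T$.
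\end{proof}

We also need a formula. Suppose that $G$ has an abelian subgroup $A$ of index $2$ inverted by an element $g\notin A$. Put $c=g^2$, so that $c^2=1$. As $gy=y^*g$ for $y\in KA$, for $x=x_1+x_2g$ with $x_1,x_2\in KA$ we have
\begin{equation}\label{norm}
xx^*=x_1x_1^*+x_2x_2^*+(1+c)x_1x_2g.
\end{equation}
The first two terms are symmetric elements of $KA$, and so are central in $KG$.

\begin{proof}[Proof of the `if' part and the last sentence of Theorem \ref{main}]
For any $x$, the product $xx^*$ is a linear combination of $1$ and elements $\tau(h)$ with $h\in G$. In cases (i) and (ii), an element $h$ with $h^2\ne1$ has no conjugates other than $h^{\pm1}$. If $h^2=1$, then $h$ is central in case (i), and $\tau(h)=0$ in case (ii). So every $\tau(h)$ is central, and $KG$ has central norms.

In case (iii), apply \eqref{norm} with $A=B\times\gp c$ to a unit $x$. Let $I=\{\lambda\in K\mid\lambda(1+c)=0\}$. By hypothesis $L=K/I$ satisfies $\lambda^2=\lambda$, and so $2=0$ in $L$. Hence $y^*=y^2$ and $y^4=y$ for all $y\in LB$. Let $y_i\in LB$ be the image of $x_i$ in $L[G/\gp c]$. The image of $xx^*$ is $y_1^3+y_2^3$. This is a sum of two commuting idempotents in a ring where $2=0$, so it is an idempotent; being a unit, it is $1$. Therefore $y_1^3y_2^3=0$, and $y_1y_2=y_1^4y_2^4=0$. The kernel of $KA\to LB$ is generated by $I$ and $1-c$, so it is annihilated by $1+c$. Thus $(1+c)x_1x_2=0$, and $xx^*$ is central.

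In case (iv), let $G'=\gp c$. The group $O$ is normal and meets $G'$ trivially, so $T$ is central. Also $G/T$ is torsion-free abelian. Let $\nil$ be the nilradical of $KT$. If $\alpha+\beta c\in\nil$ with $\alpha,\beta\in KO$, then putting $c=-1$ shows that $\alpha-\beta$ is nilpotent, so $\alpha=\beta$. Hence $\nil(1-c)=0$, and consequently $\nil KG$ lies in the centre of $KG$. Idempotents of $KT/\nil$ lift to $KT$, so they are symmetric. By Lemma \ref{up}(b), for every unit $x$ the element $xx^*$ lies in $KT+\nil KG$, and is therefore central.

In case (v), $xx^*$ is a symmetric element of $KT$. All such elements are central because $t^g\in\{t,t^{-1}\}$.

Finally, $(ag^{-1})^2=aa^gg^{-2}$, so if $KG$ is reduced then $aa^g\ne0$ for $a\ne0$. Conversely, let $G/T$ be a unique product group, let $aa^g\ne0$ for all nonzero $a\in KT$ and all $g\in G$, and let the idempotents of $KT$ be symmetric. Then Lemma \ref{up} with $\nil=0$ shows that $KG$ is reduced and that (U) holds.
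\end{proof}

\section{Groups with a non-normal finite subgroup}

Throughout this section, $KG$ has central norms and some finite subgroup of $G$, hence some finite cyclic subgroup, is not normal. We show that (ii) or (iii) of Theorem \ref{main} holds. The sum of the elements of a finite set $D\subseteq G$ is written $\overline D$.

\begin{lemma}\label{four}
Let $g\in T$ and suppose that $h$ does not normalize $\gp g$. Then $4=0$ in $K$, the double coset $D=\gp gh\gp g$ consists of exactly two left cosets of $\gp g$, and $h$ normalizes $\gp{g^2}$.
\end{lemma}

\begin{proof}
Put $a=(1-g)h\overline g$. Then $a^2=a(1-g)=(1-g)a^*=0$. By Lemma \ref{basic}(b), $1-g$ commutes with $a+a^*+a^*a$, which means that
\begin{equation}\label{bic}
(1-g)a=a^*(1-g).
\end{equation}
Multiplying on the left by $1-g$ gives $(1-g)^3h\overline g=0$. Let $m>1$ be the number of left cosets of $\gp g$ in $D$. The $m$ elements $g^ih\overline g$ are linearly independent and are permuted cyclically by $g$. Hence $(1-X)^3=0$ in $K[X]/(X^m-1)$, and so $m\le3$.

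If $m=3$, then $(1-X)^3=3(X^2-X)$, so $K$ has characteristic $3$. In that case $(1-g)a=(1+g+g^2)h\overline g=\overline D$, and
\[
\bigl(a^*(1-g)\bigr)^*=-g^{-1}(1-g)a=-\overline D.
\]
So \eqref{bic} reads $\overline D=-\overline{D^{-1}}$, which is impossible. Thus $m=2$, and $(1-X)^3=4(1-X)$ gives $4=0$. Also $g^2h\gp g=h\gp g$, so $\gp{g^2}^h$ is a subgroup of $\gp g$ of the same order as $\gp{g^2}$. The two therefore coincide.
\end{proof}

It follows that $\gp{g^2}$ is normal for every $g\in T$; in particular, cyclic subgroups of odd order are normal. By Lemma \ref{basic}(a), $\F_2G$ has central norms.

\begin{lemma}\label{isgood}
The group $G$ is good.
\end{lemma}

\begin{proof}
We work in $\F_2G$ and show that all its bicyclic units are unitary. With $g$, $h$, $D$ as in Lemma \ref{four}, we have $u_{g,h}=u_{g,h}^{-1}=1+\overline D$. So it is enough to prove that $D=D^{-1}$, that is, that $h^{-1}\in D$. Since $h$ does not normalize the Sylow $2$-subgroup of $\gp g$, we may assume that $g$ is a $2$-element.

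Suppose that $D$ and $D^{-1}$ are distinct, and hence disjoint. The element $\overline D=(1+g)h\overline g$ has square zero, and $\overline D\,\overline D{}^*=0$ because $\overline g^2=0$. By Lemma \ref{basic}(b), the set $S=D\cup D^{-1}$ is closed under conjugation. Therefore $M=\{y\in G\mid yS=S\}$ is a normal subgroup. It contains $g$, and its order divides $|S|=4|g|$. As $M$ is a finite normal $2$-subgroup, $a=(1+g)y$ is nilpotent for every $y\in G$.

Now $aa^*=\tau(g)$ and $a^*a=\tau(g)^y$, so $\tau(g)$ is central. Since $\gp g$ is not normal, this forces $g^2=1$. Taking $y=h$, we then find that $a+a^*=\tau(h)+\tau(gh)$ is central. So $\tau(h)$ commutes with $gh$, and hence with $g$. As $h^g\ne h$, either $h^{-1}=h$ or $h^{-1}=h^g$. In both cases $h^{-1}\in D$, a contradiction.
\end{proof}

\begin{lemma}\label{twogroup}
If $G$ is a $2$-group, then {\rm(ii)} of Theorem \ref{main} holds.
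\end{lemma}

\begin{proof}
The subgroup generated by the squares is a product of finite normal subgroups, and the quotient by it is abelian. So $G$ is locally finite. By \cite[Theorem 1.1]{BK}, applied to $\F_2G$, the group $G$ is of one of the two kinds in (ii). In such a group every non-normal cyclic subgroup has order $2$, so there are noncommuting elements $g$, $h$ with $g^2=1$. Since $\gp{g,h}$ is a finite $2$-group and $4=0$, the element $a=(1+g)h$ of $KG$ is nilpotent. Then $2+2g=aa^*=a^*a=2+2g^h$, and so $2=0$.
\end{proof}

\begin{lemma}\label{nottwo}
If $G$ is not a $2$-group, then {\rm(ii)} or {\rm(iii)} of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
Take $A$ and $N$ from Lemma \ref{good}, and fix $g\notin A$. Some $w\in A$ is not a $2$-element. Replacing $w$ by $w^{|N|}$, we may assume that $w^g=w^{-1}$.

Suppose that $N$ has an element $z$ of order $4$. In $\F_2G$ the element $a=(1+z)w$ is nilpotent and $aa^*=\tau(z)$ is central. Hence $(1+z)w+(1+z^{-1})w^{-1}$ is central. Adding to it its conjugate under $g$ gives $(z+z^{-1})(w+w^{-1})=0$, which is false. So $|N|\le2$, and \eqref{norm} applies with $c=g^2$.

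As $g^4=1$ and $4=0$, the element $1+g$ is nilpotent. If $s\in KA$ is symmetric then it is central, so $1+s(1+g)$ is a unit. By \eqref{norm}, $(1+c)s(1+s)g$ is central, and therefore
\begin{equation}\label{ss}
(1+c)\,s(1+s)(1-b^2)=0\qquad\text{for all }b\in A.
\end{equation}
Take $s=\lambda\in K$ and $b=w$. Since $w^2\notin\gp c$, we obtain $\lambda(1+\lambda)=0$ if $c\ne1$, and $2\lambda(1+\lambda)=0$ if $c=1$. In the first case $\lambda=1$ gives $2=0$, and in the second we know that $4=0$. So these are the conditions on $K$ in (iii).

If $c=1$ and $2=0$, then (ii) holds. Otherwise either $c\ne1$ and $K$ has characteristic $2$, or $c=1$ and $K$ has characteristic $4$. In both cases, an element of $\Z A$ whose image in $KA$ is annihilated by $1+c$ has zero image in $\F_2[A/\gp c]$. Thus \eqref{ss} with $s=b+b^{-1}$ gives
\[
(1+b)^4(1+b+b^2)=0\quad\text{in }\F_2[A/\gp c].
\]
So $b\gp c$ has finite order $n$, and $X^n+1$ divides $(X+1)^4(X^2+X+1)$ in $\F_2[X]$. This excludes $n\ge5$. The abelian group $A/\gp c$ is not a $2$-group and has no element of order greater than $4$, so it is an elementary abelian $3$-group. Hence $A=B\times\gp c$ and $G=B\rtimes\gp g$, as in (iii).
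\end{proof}

\section{Groups whose finite subgroups are normal}

In this section $KG$ has central norms, $G$ is nonabelian, and all finite subgroups of $G$ are normal. Then $T$ is a subgroup, and each finite subset of $T$ lies in a finite normal subgroup of $G$. We use the theorem of Dedekind and Baer \cite[5.3.7]{Ro}: a nonabelian group with all subgroups normal is the direct product of $Q_8$, an elementary abelian $2$-group, and an abelian group whose elements have odd order.

\begin{lemma}\label{bass}
If $K$ has characteristic $0$, then $t^g\in\{t,t^{-1}\}$ for all $t\in T$, $g\in G$.
\end{lemma}

\begin{proof}
Let $|t|=n>1$ and $t^g=t^k$ with $1\le k<n$. Choose $m\ge1$ with $k^m\equiv1\bmod n$, and consider the Bass unit \cite{Ba}
\[
u=(1+t+\dots+t^{k-1})^m+\frac{1-k^m}{n}\,\overline t
\]
of $\Z\gp t$. Put $\zeta=e^{2\pi i/n}$ and $\rho_j=|1-\zeta^{k^j}|$. The homomorphism $t\mapsto\zeta^{k^j}$ sends $uu^*$ to $(\rho_{j+1}/\rho_j)^{2m}$. Since $uu^*$ is fixed by $t\mapsto t^k$, this number does not depend on $j$. As $\rho_m=\rho_0$, it follows that $\rho_1=\rho_0$. Hence $k\equiv\pm1\bmod n$.
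\end{proof}

\begin{lemma}\label{ham}
The group $T$ is abelian or is a hamiltonian $2$-group.
\end{lemma}

\begin{proof}
Otherwise $T$ contains $Q\times\gp w$, where $Q=\gp{i,j}$ is quaternion of order $8$ and $w\ne1$ has odd order. Since $(iw)^j\ne(iw)^{\pm1}$, the characteristic of $K$ is not $0$. So $\F_pG$ has central norms for some prime $p$. Now $\F_pQ$ has a noncentral nilpotent element $a$: for $p=2$ take $1+i$, while for odd $p$ the algebra has a direct factor $M_2(\F_p)$. By Lemma \ref{basic}(b), $aw+a^*w^{-1}+aa^*$ commutes with $Q$. Its three summands are supported on distinct cosets of $Q$, so $a$ commutes with $Q$, a contradiction.
\end{proof}

If $T=G$, this gives (i) of Theorem \ref{main}. \emph{From now on, let $T\ne G$.} Then $G\setminus T$ generates $G$, and for $h\notin T$ the cosets $T$, $Th$, $Th^{-1}$ are distinct.

\begin{lemma}\label{graded}
\begin{itemize}
\item[(a)] If $h\notin T$ and $a\in KTh$ is nilpotent, then $a+a^*$ is central, and $a$ commutes with $h$ and with $T$.
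\item[(b)] If $a\in KT$ and $ah$ is central for all $h\notin T$, then $ac=a$ for all $c\in G'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The element $a+a^*+aa^*$ is central, and its part supported on the normal subset $G\setminus T$ is $a+a^*$. So $a+a^*$ is central. Conjugation by an element of $\gp{T,h}$ preserves both $Th$ and $Th^{-1}$, and therefore fixes $a$.

(b) As $a$ commutes with each $h\notin T$, it is central. So $\{y\in G\mid ay=a\}$ is a normal subgroup. It contains $h^gh^{-1}$ for all $h\notin T$ and $g\in G$, because $ah^g=(ah)^g=ah$. The quotient by it is therefore abelian.
\end{proof}

\begin{lemma}\label{idem}
Every idempotent of $KT$ is central in $KG$ and symmetric.
\end{lemma}

\begin{proof}
Let $e\in KT$ be an idempotent and $h\notin T$. The elements $eh(1-e)$ and $(1-e)he$ have square zero, so they commute with $e$ by Lemma \ref{graded}(a). Hence both vanish, and $e$ commutes with $h$. Thus $e$ is central.

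Call an idempotent $f\in KT$ \emph{isotropic} if $ff^*=0$. The idempotent $e(1-e^*)$ is isotropic, and if it is zero then $e=ee^*$ is symmetric. So it is enough to rule out nonzero isotropic idempotents. If $f$ is isotropic and $h\notin T$, then $x=fh+1-f$ is a unit and $fxx^*=fh$. Hence $fh$ is central, and $fc=f$ for all $c\in G'$ by Lemma \ref{graded}(b).

Suppose that $S$ is a finite subgroup of least order such that $KS$ contains a nonzero isotropic idempotent $f$. Since $(\supp f)G'=\supp f$, we have $G'\le S$. As $f$ annihilates the kernel of $KS\to K[S/G']$ and $f^2=f$, the image $f_1$ of $f$ is nonzero. Also $f_1f_1^*=0$. If $S$ is abelian, then $S/G'$ is isomorphic to a proper subgroup of $S$, contrary to the choice of $S$. Otherwise $S$ is a hamiltonian $2$-group by Lemma \ref{ham}. Then $S/G'$ is an elementary abelian $2$-group, so $f_1=f_1^*$ and $f_1=f_1f_1^*=0$, again a contradiction.
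\end{proof}

\begin{lemma}\label{nonred}
If $KT$ is not reduced, then {\rm(iv)} of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
Let $a\in KT$ be nilpotent and nonzero, and let $t\in T$. The support of $a$ and the element $t$ lie in a finite normal subgroup. A suitable power $h$ of an element of infinite order centralizes that subgroup. Then $ah$ is nilpotent, so it commutes with $t$ by Lemma \ref{graded}(a), and hence so does $a$. Thus $a$ is central in $KT$.

The finitely many conjugates of $a$ now generate a nilpotent ideal of $KT$, so $ah$ is nilpotent for every $h\notin T$. Therefore $ah+(ah)^*$ is central, and $Th$ has no conjugates in $G/T$ other than $Th^{\pm1}$. All subgroups of the torsion-free group $G/T$ are then normal, so $G/T$ is abelian. Conjugation thus preserves every coset of $T$, and $ah$ itself is central. By Lemma \ref{graded}(b),
\begin{equation}\label{ac}
ac=a\qquad\text{for all nilpotent }a\in KT\text{ and all }c\in G'.
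\end{equation}

As $G'\ne1$, this shows that $K$ is reduced. Take $a$ as before, lying in $KS$ with $S$ finite, and let $\alpha\ne0$ be the coefficient in $a$ of some $s\in S$. Multiplication by $as^{-1}$ is a nilpotent endomorphism of the free $K$-module $KS$, with trace $|S|\alpha$. Hence $|S|\alpha=0$. So there are a prime $p$ dividing $|S|$ and a nonzero $\lambda\in K$ with $p\lambda=0$.

If $t\ne1$ is any $p$-element of $T$, then $\lambda(1-t)$ is nilpotent. By \eqref{ac} its support $\{1,t\}$ is a union of cosets of $G'$, so $G'=\{1,t\}$. Thus $p=2$, and $t$ is the only nontrivial $2$-element of $T$. By Lemma \ref{ham}, $T=G'\times O$ where $O$ has no element of order $2$. Finally, $KO$ is reduced by \eqref{ac}, and the idempotents of $KT$ are symmetric by Lemma \ref{idem}.
\end{proof}

Let $\Delta$ be the subgroup of those elements of $G$ which have finitely many conjugates. It contains $T$, and $\Delta/T$ is torsion-free abelian by a theorem of B.\,H. Neumann \cite[\S4.1]{Pa}.

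\begin{lemma}\label{red}
Suppose that $KT$ is reduced. Then $aa^g\ne0$ for all nonzero $a\in KT$ and all $g\in G$; $t^g\in\{t,t^{-1}\}$ for all $t\in T$ and $g\in G$; and {\rm(U)} holds.
\end{lemma}

\begin{proof}
If $aa^g=0$, then $(ag^{-1})^2=0$. For $g\in T$ this gives $a=0$ at once. For $g\notin T$, Lemma \ref{graded}(a) gives $a^g=a$, so $a^2=0$ and again $a=0$.

For the second claim we may assume, by Lemma \ref{bass}, that $K$ has positive characteristic. The subring generated by $t$ is then finite, commutative and reduced, so it is a direct sum of fields. Let $F$ be one of them. Its identity element $e$ is central in $KG$ and symmetric. For $0\ne y\in F$ the element $x=y+1-e$ is a unit, and $xx^*=yy^*+1-e$. So $yy^*$ is central for all $y\in F$, and hence so is
\[
\tau(y)=(e+y)(e+y)^*-e-yy^*.
\]
Summing over the fields, we see that $\tau(t)$ is central. This proves the claim if $t^2\ne1$. If $t^2=1$, then $t$ is central because $\gp t$ is normal.

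If $x$ is a unit of $KG$, then $xx^*$ and its inverse are central, so they lie in $K\Delta$. Thus $xx^*$ is a symmetric unit of $K\Delta$. By Lemma \ref{up}(b) with $H=\Delta$ and $\nil=0$, it lies in $KT$.
\end{proof}

It remains to pass from $KT$ to $KG$. We use Passman's $\Delta$-method \cite[Chapter 4]{Pa}, together with commutator manipulations of the kind familiar from Herstein's work on rings with involution. In the next proof, $[r,s]$ stands for $rs-sr$.

\begin{lemma}\label{allred}
If $KT$ is reduced, then so is $KG$.
\end{lemma}

\begin{proof}
By Lemmas \ref{red} and \ref{up}(a), we may assume that $G/T$ is nonabelian. The same lemmas show that $K\Delta$ is reduced, and that an element of $K\Delta$ whose component in $KT$ equals $1$ is not a zero divisor in $K\Delta$.

Let $\theta\colon KG\to K\Delta$ be the natural projection. Passman's lemma states that
\begin{equation}\label{passman}
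\alpha\,KG\,\beta=0\quad\text{implies}\quad\theta(\alpha)\theta(\beta)=0.
\end{equation}
We recall the proof, since $K$ need not be a field. Put $\alpha_1=\alpha-\theta(\alpha)$. The centralizer $C$ of $\supp\theta(\alpha)$ has finite index, and $\theta(\alpha)\beta=-\alpha_1^y\beta$ for $y\in C$. Suppose that $v\in\supp(\theta(\alpha)\beta)$. Then each $y\in C$ satisfies an equation $u^y=vw^{-1}$ with $u\in\supp\alpha_1$ and $w\in\supp\beta$. So $C$, and hence $G$, is covered by finitely many cosets of the subgroups $C_G(u)$, all of infinite index. By B.\,H. Neumann's covering lemma \cite[\S4.2]{Pa} this is impossible. Thus $\theta(\alpha)\beta=0$, and \eqref{passman} follows.

In particular, if $\alpha\,KG\,\alpha=0$, then $\theta(\alpha y)^2=0$ for all $y\in G$, and so $\alpha=0$.

Let $Z$ be the set of elements of $KG$ with square zero, and let $a\in Z$. The element $a+a^*+aa^*$ is nilpotent by Lemma \ref{basic}(b) and lies in $KT$ by (U), so it is zero. Thus $1+a^*=(1+a)^{-1}$, that is, $a^*=-a$. Applying this to $ara\in Z$ gives $a\tau(r)a=0$ for all $r\in KG$. So if $s\in\tau(KG)$, then $as\in Z$, and $-as=(as)^*=-sa$. Hence $\tau(KG)$ centralizes $Z$.

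For $s\in\tau(KG)$ and $r\in KG$, the element $[s,r]=\tau(sr)-\tau(r)s$ therefore centralizes $Z$. Let $a,b\in Z$. Both $[s,r]$ and $[s,rb]=[s,r]b$ commute with $a$, so $[s,r][b,a]=0$. Replacing $r$ by $rr'$, we get
\[
[s,r]\,KG\,[b,a]=0.
\]
Since $G/T$ is torsion-free and nonabelian, there are $h\notin T$ and $g\in G$ with $k=h^g\notin Th\cup Th^{-1}$. The element
\[
\alpha=-h^{-1}g^{-1}[\tau(h),g]=1+h^{-2}-h^{-1}k-h^{-1}k^{-1}
\]
has component $1$ in $KT$, and $\alpha\,KG\,[b,a]y=0$ for all $y\in G$. By \eqref{passman}, $\theta([b,a]y)=0$ for all $y$. So $[b,a]=0$: the elements of $Z$ commute.

Now $a$ commutes with $b$ and with $brb$, so $(ab)r(ab)=a(brb)a=0$ for all $r$. Hence $ab=0$. Taking $b=a^y$ for $y\in G$ gives $a\,KG\,a=0$, and so $a=0$.
\end{proof}

\begin{proof}[Proof of the `only if' part of Theorem \ref{main}]
If some finite subgroup is not normal, Lemmas \ref{twogroup} and \ref{nottwo} give (ii) or (iii). Otherwise Lemma \ref{ham} gives (i) when $T=G$. When $T\ne G$, Lemma \ref{nonred} gives (iv) if $KT$ is not reduced, and Lemmas \ref{idem}, \ref{red} and \ref{allred} give (v) if it is.
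\end{proof}

\begin{proof}[Proof of Corollary \ref{modular}]
The algebra $KG$ is not reduced, so (v) is excluded, and each of (i)--(iv) forces $p=2$. Cases (i), (ii), and (iii) with $|g|=2$, amount to (a). Case (iii) with $|g|=4$ is (b). In (iv) the algebra $KO$ is automatically reduced, and every idempotent of $KT$, being a square, lies in $KO$. For a finite subgroup $S$ of $O$, the primitive idempotents of $KS$ correspond to the orbits of characters of $S$ under conjugacy over $K$. The involution takes the orbit of $\chi$ to that of $\chi^{-1}$. As the characters of $S$ have the same orders as its elements, (iv) is equivalent to (c).
\end{proof}

\noindent\emph{Remarks.} Condition (U) cannot be omitted from (v). Let $G$ be the Promislow group, the torsion-free crystallographic group for which Gardam \cite{Ga} disproved the unit conjecture over $\F_2$. The ring $\mathbb QG$ is a domain \cite{Br}, so all the other requirements of (v) hold for $K=\mathbb Q$. However, $\Z G$ has nontrivial units; see Bartholdi and Mikhailov \cite{BM}, who credit the first such unit to O'Neill and Astra. These units are not unitary, so $V_*(KG)$ is not normal for any $K$ of characteristic $0$.

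We do not know whether there are a field $K$ and a torsion-free group $G$ with $V(KG)=V_*(KG)\ne G$. By Lemma \ref{allred}, such a group algebra would have to be reduced.

\section{Unitary bicyclic units}

This section contains the proofs of Lemma \ref{good} and Theorem \ref{bicyclic}.

\begin{proof}[Proof of Lemma \ref{good}]
Divide $G$ into three sets. Let $W$ consist of the elements which are not $2$-elements, $P$ of the $2$-elements which generate normal subgroups, and $X$ of the other $2$-elements. By hypothesis $W\ne\emptyset$. Cyclic subgroups of odd order are normal in a good group, so $X\ne\emptyset$ as well. If $y$ is a $2$-element and $w\in W$, then $w^2\notin\gp{y^2}$. By the definition of a good group, $y$ therefore centralizes or inverts $w$ modulo $\gp{y^2}$.

We claim that \emph{each $g\in X$ inverts each $w\in W$ modulo $\gp{g^2}$.} Suppose instead that $g$ centralizes $w$ modulo $\gp{g^2}$. Choose $h$ with $[g,h]\notin\gp{g^2}$. Replacing $h$ by $hg$ if necessary, we have $h^2\in\gp{g^2}$, so $h$ is a $2$-element. Work modulo $\gp{g^2}$. Since $(wg)^2\equiv w^2$, both $w$ and $wg$ lie in $W$. Hence $w^h\equiv w^\epsilon$ and $(wg)^h\equiv(wg)^\delta$ with $\epsilon,\delta=\pm1$. Squaring gives $w^{2\epsilon}\equiv w^{2\delta}$, so $\epsilon=\delta$. But then $g^h\equiv g$, a contradiction. This proves the claim.

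It follows that no $g\in X$ centralizes an element $w$ of $W$ modulo a finite normal $2$-subgroup $M$, for otherwise $w^2\in M\gp{g^2}$.

Next we show that $A=W\cup P$ is a subgroup of index $2$. A product of elements of $P$ lies in a finite normal $2$-subgroup, so by the previous paragraph it is not in $X$. Thus $P$ is a subgroup. Also $WP$ and $PW$ are contained in $W$. If $v,w\in W$ and $g=vw\in X$, the claim gives $v^2=(gw^{-1})^2\in\gp{g^2}$, which is absurd. Hence $A$ is a subgroup. If $g,g'\in X$, then $gg'$ centralizes $W$ modulo $\gp{g^2}\gp{g'^2}$, so $gg'\in A$. As $X=G\setminus A$, the index of $A$ is $2$.

Let $g\in X$ and $u\in P$. The automorphism group of $\gp u$ is a $2$-group, so some $w\in W$ commutes with $u$. Modulo $\gp{g^2}$, the element $g$ inverts both $w$ and $uw$, and hence also $u$. So $g$ inverts every $a\in A$ modulo $\gp{g^2}$, and
\[
(ga)^2=g^2a^ga\in\gp{g^2}.
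\]
By symmetry, $N=\gp{g^2}$ is the same for all $g\in X$. It is centralized by $X$, which generates $G$, so it is central.

If $|N|\le2$, all elements of $X$ have the same square. Then $a^g=a^{-1}$ for all $a\in A$, and $A$ is abelian.

Suppose that $|N|\ge4$, and let $u\in P$, $g\in X$. Both $g^2$ and $g^2u^gu$ generate $N$, so $u^gu=n^2$ for some $n\in N$. Then $v=un^{-1}$ lies in $P$, and $v^g=v^{-1}$. If $v^2\ne1$, choose $v_0\in\gp v$ and $z\in N$ of order $4$. Since $v_0z\in P$ and $(v_0z)^4=1$, we must have $(v_0z)^g=(v_0z)^{\pm1}$. But $(v_0z)^g=v_0^{-1}z$ differs from both $v_0z$ and $v_0^{-1}z^{-1}$. So $v^2=1$. As $\gp v$ is normal, $v$ is central, and so is $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bicyclic}]
If every finite subgroup is normal, all bicyclic units equal $1$. Otherwise, as explained in the introduction, we have to show that $G$ is good exactly when one of (i)--(iii) holds. A good $2$-group satisfies (i) or (iii), and the groups in (iii) are good, by \cite[Theorem 1.2]{BK}. Any other good group satisfies (i) or (ii), by Lemma \ref{good}.

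Conversely, assume (i) or (ii). In both cases there is a central cyclic $2$-subgroup $N$ with $\gp{g^2}=N$ for all $g\notin A$. For such a $g$ and any $h\in G$, one of $h$ and $hg$ lies outside $A$, so its square is in $N$. It remains to check that every element of finite order in $A$ generates a normal subgroup. This is clear in case (i). In case (ii) the $2$-elements of $A$ are central, so let $a\in A$ have odd order. For $g\notin A$ we have $a^g=a^{-1}n$ with $n\in N$, since $(ga)^2\in N$. Comparing orders gives $n=1$. Thus $\gp a$ is normalized by $G\setminus A$, and hence by $G$.
\end{proof}

In case (ii) the subgroup $A$ need not be abelian. Let $A$ be generated by $x$, $y$ and a central element $z$, subject to $z^4=1$ and $[x,y]=z^2$. Adjoin an element $g$ with $g^2=z$ which inverts $x$ and $y$. Then $(gx^iy^jz^k)^2=z^{1+2ij+2k}$ always generates $\gp z$, and the elements of finite order in $A$ are the powers of $z$. So in characteristic $2$ all bicyclic units of this group are unitary.

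\begin{thebibliography}{99}

\bibitem{BM} L. Bartholdi and R. Mikhailov, Twisted-unitary units in the integral group ring of the Promislow group. arXiv:2612.05945 (2026)

\bibitem{Ba} H. Bass, The Dirichlet unit theorem, induced characters, and Whitehead groups of finite groups. Topology \textbf{4}, 391--410 (1966)

\bibitem{BGS} A.\,A. Bovdi, P.\,M. Gudivok and M.\,S. Semirot, Normal group rings. Ukrain. Mat. Zh. \textbf{37}, 3--8 (1985) (Russian)

\bibitem{BSe} A.\,A. Bovdi and S.\,K. Sehgal, Unitary subgroups of integral group rings. Manuscripta Math. \textbf{76}, 213--222 (1992)

\bibitem{BK} V. Bovdi and L.\,G. Kov\'acs, Unitary units in modular group algebras. Manuscripta Math. \textbf{84}, 57--72 (1994); arXiv:0711.0097

\bibitem{BSi} V.\,A. Bovdi and S. Siciliano, Normality in group rings. St. Petersburg Math. J. \textbf{19}, 159--165 (2008)

\bibitem{Br} K.\,A. Brown, On zero divisors in group rings. Bull. London Math. Soc. \textbf{8}, 251--256 (1976)

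\bibitem{Ga} G. Gardam, A counterexample to the unit conjecture for group rings. Ann. of Math. (2) \textbf{194}, 967--979 (2021)

\bibitem{KK} K. Kaur and M. Khan, Units in $FD_{2p^m}$. arXiv:1307.0282 (2013)

\bibitem{Kr} J. Krempa, Some examples of reduced rings. Algebra Colloq. \textbf{3}, 289--300 (1996)

\bibitem{Lam} T.\,Y. Lam, A first course in noncommutative rings. Second edition, Springer, New York, 2001

\bibitem{Li} Y. Li, On the normalizers of the unitary subgroup in an integral group ring. Comm. Algebra \textbf{25}, 3267--3282 (1997)

\bibitem{Pa} D.\,S. Passman, The algebraic structure of group rings. Wiley, New York, 1977

\bibitem{RS} J. Ritter and S.\,K. Sehgal, Generators of subgroups of $U(\Z G)$. Contemp. Math. \textbf{93}, 331--347 (1989)

\bibitem{Ro} D.\,J.\,S. Robinson, A course in the theory of groups. Second edition, Springer, New York, 1996

\bibitem{St} A. Strojnowski, A note on u.p. groups. Comm. Algebra \textbf{8}, 231--234 (1980)

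\end{thebibliography}

\end{document}
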